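\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\title{A short proof of Asaoka's rigidity theorem\\
for solvable actions on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\cD{{\mathcal D}}
\def\cS{{\mathcal S}}
\def\GL{{\rm GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\tr}{tr}
\newcommand\Pair[2]{{\langle {#1},{#2}\rangle}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{Mthm}{Main Theorem}

\begin{document}
\maketitle

\begin{abstract}
A dilation and a lattice of translations generate a solvable group
of conformal transformations of the sphere.
Asaoka proved that every perturbation of this action is smoothly
conjugate to an action of the same kind.
We give a short proof which needs no deformation theory.
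It also characterizes these actions
by an open condition on the $2$-jets at a global fixed point.
\end{abstract}

\section{Introduction}
A basic example of rigidity for solvable groups is given by
the maps $y \mapsto ky$ and $y \mapsto y+1$,
where $k \geq 2$ is an integer.
They define an action of the Baumslag-Solitar group $BS(1,k)$
on the circle $\RR \cup \{\infty\}$.
\begin{thm}[Burslem and Wilkinson \cite{BW04}]
Every smooth action of $BS(1,k)$ which is sufficiently close to this one
is smoothly conjugate to it.
\end{thm}
In higher dimension, related results are known on tori \cite{As-torus,WX}
and on spheres \cite{As12,Ok1,Ok2}.
This paper concerns the theorem of Asaoka \cite{As12} on the group
\begin{equation*}
\Gamma_{n,k}=\langle a,b_1,\dots,b_n \mid
 ab_ia^{-1}=b_i^k,\; b_ib_j=b_jb_i \quad (1 \leq i,j \leq n)\rangle.
\end{equation*}
Each basis $B=(v_1,\dots,v_n)$ of $\RR^n$ determines
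a conformal action $\rho_B$ of this group on $S^n=\RR^n \cup \{\infty\}$,
called a {\it standard action}:
\begin{equation*}
\rho_B^a(y)=ky, \qquad \rho_B^{b_i}(y)=y+v_i.
\end{equation*}
Here $\rho^\gamma$ stands for $\rho(\gamma)$.
Throughout, actions and conjugacies are of class $C^\infty$.
Two actions are {\it $C^r$-close} if the images of each generator
are $C^r$-close.

\begin{Mthm}[Asaoka \cite{As12}]
Let $n,k \geq 2$ and let $B$ be a basis of $\RR^n$.
Every $\rho \in \Hom(\Gamma_{n,k},\Diff(S^n))$
which is sufficiently $C^2$-close to $\rho_B$
is smoothly conjugate to $\rho_{B'}$ for some basis $B'$.
Consequently, $\rho$ preserves a $C^\infty$ conformal structure.
\end{Mthm}
A $C^2$-neighborhood is also a $C^\infty$-neighborhood,
so this includes the statement for the $C^\infty$-topology.

In general $B'$ cannot be taken equal to $B$
(Proposition \ref{prop:classify}), and the main problem is to find it.
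Asaoka obtains it from Weil's implicit function theorem \cite{We64},
after proving the exactness of a deformation complex
by a long computation in coordinates.
Okada \cite{Ok2} extended the theorem to the boundaries of
rank one symmetric spaces.
That proof is also cohomological,
and computes the cohomology by representation theory.

We read off the conformal structure and the basis directly from the action.
Call a global fixed point $p$ of a $\Gamma_{n,k}$-action $\rho$
on an $n$-manifold {\it non-degenerate} if,
in a coordinate centered at $p$,
\begin{equation}
\label{eqn:jet}
\rho^{b_i}(x)=x+q_i(x,x)+O(\|x\|^3) \qquad (i=1,\dots,n),
\end{equation}
where the $q_i$ are symmetric bilinear maps such that
$q_1(x,x),\dots,q_n(x,x)$ is a basis of $\RR^n$ for every $x \neq 0$.
A change of coordinate with linear part $T$ replaces $q_i$
by $T \circ q_i \circ (T^{-1},T^{-1})$,
so the condition is intrinsic.
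The Main Theorem will follow from a statement
in which no closeness is assumed.
\begin{thm}
\label{thm:global}
Let $n,k \geq 2$.
If an action of $\Gamma_{n,k}$ on a connected $n$-manifold $M$
without boundary has a non-degenerate global fixed point,
then it is smoothly conjugate to a standard action on $S^n$.
\end{thm}

The proof has three steps.
The first one is algebraic.
Every non-zero vector turns out to be the unit of some product
in the span of the $q_i$.
From this we deduce that $D\rho^a(p)=k^{-1}I$,
and that the traceless parts of the operators $q_i(y,\cdot)$ generate
symmetries of the polynomial $\det(q_1(x,x),\dots,q_n(x,x))$.
This polynomial is definite, so its symmetries preserve an inner product,
which is the conformal structure at $p$.
In the second step, we show that a coordinate linearizing $\rho^a$
extends to a conjugacy of the whole action.
The last step is the persistence of the non-degenerate fixed point
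$\infty$ of $\rho_B$.
Apart from textbook facts, we use only Sternberg's linearization theorem,
which is also used in \cite{As12}.

Several ingredients are borrowed.
Working at a global fixed point and linearizing $\rho^a$ is the approach
of \cite{BW04,As12}.
The maps $Q_v$ and the relations (\ref{eqn:commute}) and (\ref{eqn:scale})
below appear in \cite{As12}, and our second step merges and shortens
the uniqueness and extension arguments given there.
The first step is inspired by the classical link between
commuting quadratic vector fields and Jordan algebras,
which goes back to Kantor, Koecher and Tits (see \cite{Be14,Mc78}).
In that language, (\ref{eqn:t1}) and (\ref{eqn:t2}) describe
the quadratic representation,
but we need no result on Jordan algebras.
That step ends with the usual computation of the first prolongation
of the conformal Lie algebra \cite[Chapter I]{Ko72}.

\section{Proof of Main Theorem}

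\subsection{A normal form at the fixed point}
Let $\cS$ be the space of symmetric bilinear maps
$\RR^n \times \RR^n \to \RR^n$.
For $v \in \RR^n$, define $Q_v \in \cS$ by
\begin{equation*}
Q_v(x,y)=\Pair{x}{y}v-\Pair{x}{v}y-\Pair{y}{v}x.
\end{equation*}
The inversion $\iota(y)=y/\|y\|^2$ is a coordinate of $S^n$
centered at $\infty$.
In it, the dilation by $k$ becomes $x \mapsto k^{-1}x$,
and the translation by $v$ becomes
\begin{equation}
\label{eqn:translation}
\iota(\iota(x)+v)
=\frac{x+\|x\|^2v}{1+2\Pair{x}{v}+\|x\|^2\|v\|^2}
=x+Q_v(x,x)+O(\|x\|^3).
\end{equation}
The next proposition characterizes the family $\{Q_v\}$.
It is proved in Subsection \ref{sec:algebra}.
\begin{prop}
\label{prop:algebra}
Let $V$ be a linear subspace of $\cS$.
Suppose that $R \mapsto R(x,x)$ is an isomorphism from $V$ to $\RR^n$
for every $x \neq 0$, and that
\begin{equation}
\label{eqn:commute}
S(x,R(x,x))=R(x,S(x,x)) \qquad (R,S \in V,\; x \in \RR^n).
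\end{equation}
Then the following hold.
\begin{enumerate}
\item[(a)] For every $e \neq 0$, there is $S \in V$ with $S(e,\cdot)=I$.
\item[(b)] After a linear change of coordinate,
 $V=\{Q_v \mid v \in \RR^n\}$.
\end{enumerate}
\end{prop}

We combine it with the following case of Sternberg's theorem.
\begin{thm}[Sternberg \cite{St57}]
\label{thm:Sternberg}
Let $F$ be a germ of a $C^\infty$ diffeomorphism of $(\RR^n,0)$
with $DF(0)=\alpha I$, where $0<\alpha<1$.
Then there is a germ $H$ of a $C^\infty$ diffeomorphism of $(\RR^n,0)$
such that $DH(0)=I$ and $H \circ F \circ H^{-1}(x)=\alpha x$.
\end{thm}

\begin{lemma}
\label{lemma:normal}
Let $p$ be a non-degenerate global fixed point of $\rho$.
There are a basis $(w_1,\dots,w_n)$ of $\RR^n$
and a coordinate $\phi$ centered at $p$ in which
\begin{equation*}
\rho^a(x)=k^{-1}x, \qquad
\rho^{b_i}(x)=x+Q_{w_i}(x,x)+O(\|x\|^3).
\end{equation*}
\end{lemma}
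\begin{proof}
Start with any coordinate centered at $p$,
and let $V$ be the span of the maps $q_i$ in (\ref{eqn:jet}).
The cubic term of $\rho^{b_i} \circ \rho^{b_j}$ is
$2q_i(x,q_j(x,x))$ plus the cubic terms of the two factors.
Hence $b_ib_j=b_jb_i$ gives (\ref{eqn:commute}) for $q_i$ and $q_j$,
and by bilinearity for all elements of $V$.
Together with non-degeneracy, this shows that
Proposition \ref{prop:algebra} applies to $V$.

Put $A=D\rho^a(0)$.
Comparing quadratic terms in $ab_i=b_i^ka$,
we get $Aq_i(x,x)=kq_i(Ax,Ax)$, and so
\begin{equation}
\label{eqn:scale}
AS(x,y)=kS(Ax,Ay) \qquad (S \in V).
\end{equation}
Given $e \neq 0$, take $S$ as in (a), $x=e$, and $y=A^{-1}e$.
Then (\ref{eqn:scale}) reads $e=kAe$.
Thus $A=k^{-1}I$.

By (b), a linear change of coordinate makes $q_i=Q_{w_i}$ for all $i$.
The $w_i$ are linearly independent because the $q_i$ are.
Finally, Theorem \ref{thm:Sternberg} linearizes $\rho^a$
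without changing the $q_i$.
\end{proof}

\subsection{From the fixed point to the sphere}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Take $\phi$ and $B'=(w_1,\dots,w_n)$ from Lemma \ref{lemma:normal},
and write $f=\rho^a$ and $g_i=\rho^{b_i}$.
The map $h=\phi^{-1} \circ \iota$ is defined near $\infty$ and satisfies
\begin{equation}
\label{eqn:conj a}
f(h(y))=h(ky).
\end{equation}
The formula $h(y)=f^{-m}(h(k^my))$, with $m$ large,
extends it to an injective local diffeomorphism
$h:S^n \setminus \{0\} \to M$ which still satisfies (\ref{eqn:conj a}).
We claim that
\begin{equation}
\label{eqn:conj b}
g_i(h(y))=h(y+w_i) \qquad (y \in \RR^n \setminus \RR w_i).
\end{equation}

Fix $i$, and consider $G=h^{-1} \circ g_i \circ h$ near $\infty$.
By Lemma \ref{lemma:normal} and (\ref{eqn:translation}),
the points $\iota(G(z))$ and $\iota(z+w_i)$ differ by $O(\|z\|^{-3})$,
and their norms are asymptotic to $\|z\|^{-1}$.
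Since $\|\iota(x)-\iota(x')\|=\|x-x'\|/(\|x\|\|x'\|)$,
there are $C,r>0$ such that
\begin{equation*}
\|G(z)-z-w_i\| \leq C/\|z\| \qquad (\|z\| \geq r).
\end{equation*}
Let $y$ lie at distance $d>0$ from the line $\RR w_i$,
and let $N=k^m$ be large.
Then
\begin{equation*}
\|G^j(Ny)-Ny-jw_i\| \leq \frac{2Cj}{Nd} \qquad (0 \leq j \leq N).
\end{equation*}
Indeed, if this holds for some $j<N$, then
$\|G^j(Ny)\| \geq Nd-2C/d \geq Nd/2 \geq r$,
so the next iterate is defined and adds an error of at most $2C/(Nd)$.
The case $j=N$ shows that $N^{-1}G^N(Ny)$ tends to $y+w_i$
as $m \to \infty$.
On the other hand, the relation $b_i=a^{-m}b_i^Na^m$
and (\ref{eqn:conj a}) give
\begin{equation*}
g_i(h(y))=f^{-m} \circ g_i^N(h(Ny))=h\bigl(N^{-1}G^N(Ny)\bigr).
\end{equation*}
Letting $m \to \infty$ proves (\ref{eqn:conj b}).

As $n \geq 2$, the complement of a line is dense.
So (\ref{eqn:conj b}) implies that $h(y)=g_1^{-1}(h(y+w_1))$
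for all small $y \neq 0$.
The right-hand side is a local diffeomorphism at $0$ as well.
Thus $h$ extends to a local diffeomorphism $S^n \to M$,
which is a covering map since $S^n$ is compact and $M$ is connected.
It has one sheet because it is injective on $S^n \setminus \{0\}$.
By continuity, (\ref{eqn:conj a}) and (\ref{eqn:conj b})
hold on all of $S^n$.
Hence $h$ conjugates $\rho_{B'}$ to $\rho$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
By Theorem \ref{thm:global}, it is enough to find a non-degenerate
global fixed point of $\rho$.
The conjugacy then carries the round conformal structure
to a $\rho$-invariant one.

Let $F$ and $G_i$ be the expressions of $\rho^a$ and $\rho^{b_i}$
in the coordinate $\iota$.
The map $F$ is close to the contraction $x \mapsto k^{-1}x$,
so it has a fixed point $p$ which tends to $0$ as $\rho$ tends to $\rho_B$.
Fix $i$, write $G=G_i$, and put
\begin{equation*}
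\Psi(x)=x+G(x)+\dots+G^{k-1}(x)-F(x).
\end{equation*}
When $\rho=\rho_B$, we have $D\Psi(0)=(k-k^{-1})I$.
Hence there is a fixed ball around $0$ on which
$\|D\Psi-(k-k^{-1})I\|<1$ for every $\rho$ close to $\rho_B$.
Since $k-k^{-1}>1$, the map $\Psi$ is injective on this ball.
If $\rho$ is close enough, the ball contains $p$ and $G(p)$.
From $F(p)=p$ and $F \circ G=G^k \circ F$, we get
\begin{equation*}
\Psi(G(p))-\Psi(p)=G^k(p)-F(G(p))=0.
\end{equation*}
Therefore $G(p)=p$, and $p$ is a global fixed point.

Next, $A=DF(p)$ and $J=DG(p)$ satisfy $AJ=J^kA$.
This means that $J-I$ is in the kernel of the linear map
\begin{equation*}
Z \mapsto AZ-(I+J+\dots+J^{k-1})ZA
\end{equation*}
on square matrices.
This map is close to $Z \mapsto (k^{-1}-1)Z$, and hence is invertible.
So $J=I$.

Finally, $q_i=\frac{1}{2}D^2G_i(p)$ is close to $Q_{v_i}$
by (\ref{eqn:translation}).
For a unit vector $x$, the map $v \mapsto Q_v(x,x)=v-2\Pair{x}{v}x$
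is a reflection.
Thus $\det(q_1(x,x),\dots,q_n(x,x))$ is uniformly close to $-\det B \neq 0$
on the unit sphere, and $p$ is non-degenerate.
\end{proof}

\subsection{Proof of Proposition \ref{prop:algebra}}
\label{sec:algebra}
For $R \in \cS$, we write $R_y$ for the linear map $R(y,\cdot)$.

\begin{proof}[Proof of (a)]
Choose $S \in V$ with $S(e,e)=e$.
At $x=e$, Equation (\ref{eqn:commute}) says that
$S(e,R(e,e))=R(e,e)$ for all $R \in V$.
Every vector has the form $R(e,e)$, so $S_e=I$.
\end{proof}

\begin{proof}[Proof of (b)]
Take a basis $q_1,\dots,q_n$ of $V$ and put
\begin{equation*}
\delta(x)=\det(q_1(x,x),\dots,q_n(x,x)).
\end{equation*}
This is a homogeneous polynomial of degree $2n$ which vanishes only at $0$.
We first prove that
\begin{equation}
\label{eqn:key}
D\delta(e)(R_ye)=2(\tr R_y)\,\delta(e)
\qquad (R \in V,\; y,e \in \RR^n).
\end{equation}
Fix $e \neq 0$ and take $S$ as in (a).
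For $x=e+ty$, Equation (\ref{eqn:commute}) becomes
\begin{equation*}
(I+tS_y)\bigl(R(e,e)+2tR(e,y)+t^2R(y,y)\bigr)
=R\bigl(e+ty,\;e+2ty+t^2S(y,y)\bigr).
\end{equation*}
The coefficients of $t$ and $t^2$ give
\begin{align}
\label{eqn:t1}
R(e,y) &= S(y,R(e,e)),\\
\label{eqn:t2}
R(y,y) &= 2S(y,R(e,y))-R(e,S(y,y)).
\end{align}
By (\ref{eqn:t1}), we have
$q_i(e+tz,e+tz)=(I+2tS_z)q_i(e,e)+O(t^2)$ for every $i$ and $z$.
Taking the determinant, we find
\begin{equation*}
D\delta(e)z=2(\tr S_z)\,\delta(e).
\end{equation*}
The polarization of (\ref{eqn:t2}) is $R_y=S_{R(e,y)}+S_yR_e-R_eS_y$,
so $\tr R_y=\tr S_{R(e,y)}$.
The choice $z=R(e,y)=R_ye$ now yields (\ref{eqn:key}).

Consider the group $K=\{T \in \GL_n(\RR) \mid \delta \circ T=\delta\}$.
It is compact, because $|\delta(x)|$ lies between two positive multiples
of $\|x\|^{2n}$.
So $K$ preserves an inner product,
and after a linear change of coordinate this is the Euclidean one.
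By (\ref{eqn:key}) and Euler's identity $D\delta(e)e=2n\delta(e)$,
the linear flow generated by $R_y-\frac{1}{n}(\tr R_y)I$ preserves $\delta$.
Hence this operator is skew-symmetric for all $R \in V$ and $y \in \RR^n$.

Given $R \in V$, define $v \in \RR^n$ by
$\Pair{y}{v}=-\frac{1}{n}\tr R_y$.
Then $R_y+\Pair{y}{v}I$ is skew-symmetric.
So is $Q_v(y,\cdot)+\Pair{y}{v}I$, by the definition of $Q_v$.
Therefore the form
\begin{equation*}
\beta(x,y,z)=\Pair{R(x,y)-Q_v(x,y)}{z}
\end{equation*}
is symmetric in $x,y$ and skew-symmetric in $y,z$.
It follows that $\beta(x,y,z)=-\beta(y,z,x)$,
and applying this three times gives $\beta=-\beta$.
Thus $R=Q_v$.
Since $\dim V=n$, we conclude that $V=\{Q_v \mid v \in \RR^n\}$.
\end{proof}

\section{Conjugacies between standard actions}
The proof of the Main Theorem is complete.
We add a short proof of Asaoka's classification,
which tells how far $B'$ is determined by $\rho$.
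\begin{prop}[Asaoka \cite{As12}]
\label{prop:classify}
The actions $\rho_B$ and $\rho_{B'}$ are smoothly conjugate
exactly when $B'=TB$ for a linear similarity $T$ of $\RR^n$.
\end{prop}
\begin{proof}
A linear similarity $T$ extends to a diffeomorphism of $S^n$
which conjugates $\rho_B$ to $\rho_{TB}$.
Conversely, let $h$ conjugate $\rho_B$ to $\rho_{B'}$.
It commutes with $y \mapsto ky$,
so it fixes the source $0$ and the sink $\infty$.
Letting $m \to \infty$ in $h(y)=k^mh(k^{-m}y)$,
we see that $h$ is the linear map $T=Dh(0)$.
Hence $B'=TB$.
By the same argument,
$\iota \circ h \circ \iota(x)=(\|x\|^2/\|Tx\|^2)\,Tx$ is linear.
Its composition with $T^{-1}$ has every non-zero vector as an eigenvector,
and so is a scalar.
Thus $\|Tx\|/\|x\|$ is constant.
\end{proof}

\end{document}
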